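\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^2_+}
\newcommand{\n}{\nabla}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\title{\bf\large Global 2-D Navier--Stokes flow in the half-plane with unbounded initial data: the sharp growth condition and polynomial bounds in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small\noindent{\bf Abstract} - We prove that the no-slip Navier--Stokes problem in $\Rp$ is globally well posed for every solenoidal initial velocity whose oscillation $\sigma(r)$ over distances $r$ satisfies $\int_1^\infty\sigma(r)^2r^{-2}dr<\infty$. Such data may be unbounded, and the condition is sharp for solutions with sublinear pressure. In particular, the hypothesis $u_0\in L^\infty\cap J_0^p$, $p>2$, of Maremonti and Shimizu can be reduced to $u_0\in J_0^p$ exactly when $p<4$. For bounded data we also prove that the uniformly local energy, and the velocity away from the wall, grow at most polynomially in time.

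\smallskip\noindent{\it Keywords}. 2-D Navier--Stokes equations, half-plane, unbounded data, global solution}

\section{Introduction}
This paper is devoted to the initial boundary value problem
\begin{equation}\label{NS}
\begin{array}{l}
u_t+u\cdot\n u+\n\pi_u=\Delta u,\quad \n\cdot u=0\ \text{ in }(0,T)\times\Rp,\\[3pt]
u=0\ \text{ on }(0,T)\times\{x_2=0\},\quad u=u_0\ \text{ on }\{0\}\times\Rp,
\end{array}
\end{equation}
for data that do not decay, and may grow, at infinity.

In the whole plane, bounded data generate global solutions by Giga, Matsui and Sawada \cite{GMS}. The maximum norm of these solutions grows at most linearly in time, by Zelik \cite{Ze} and Gallay \cite{Ga}. For the planar Euler equations with bounded vorticity, velocities growing more slowly than $|x|^{1/2}$ were treated locally in time by Cozzi and Kelliher \cite{CK}, and, for growth $|x|^\alpha$ with $\alpha<\frac12$, globally by Cobb and Koch \cite{CoK}. All these results use a maximum principle for the vorticity, which is lost at a no-slip wall.

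For exterior domains, global solutions with non-decaying data are due to Abe \cite{Ab} and to Maremonti and Shimizu \cite{MS1}. In the half-space there is a local theory for bounded or uniformly local data \cite{So2,Ma,MMP1}, and there are global weak solutions in three dimensions for certain data of infinite energy \cite{MMP2,BKO}. The work closest to ours is \cite{MS2}. There Maremonti and Shimizu prove that for $u_0\in L^\infty(\Rp)\cap J_0^p$, $2<p<\infty$, problem \eqref{NS} has a unique global regular solution, with $|\pi_u|\le P(t)|x|^\mu$ for some $\mu<1$ and $P\in L^s(0,T)$, $s>1$. Here $J^p_0$ is the completion, in the norm $\|\n\cdot\|_p$, of the set $\mathscr C_0$ of divergence-free fields in $C_0^\infty(\Rp)$. Our aim is to find how far boundedness can be given up, and to estimate the solution for large times.

We need some notation. A field on $\Rp$ is called \emph{solenoidal} if its extension by zero is divergence free in $\R^2$. For a field $a$ on $\R^2$, or on $\Rp$ and extended by zero, we put
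\[
\sigma_a(r):=\sup_{|h|\le r}\|a(\cdot+h)-a\|_{L^\infty(\R^2)},\qquad \|a\|_X^2:=\int_1^\infty\frac{\sigma_a(r)^2}{r^2}\,dr .
\]
By $X$ we denote the space of solenoidal fields on $\Rp$ with $\|a\|_X<\infty$. It contains all bounded solenoidal fields. By Morrey's inequality $\sigma_a(r)\le c\|\n a\|_p\,r^{1-2/p}$, it also contains $J_0^p$ for $2<p<4$. We write $B_R^+(x):=B_R(x)\cap\Rp$, and we omit the centre when it is the origin.

\begin{definition}\label{def}
A pair $(u,\pi_u)$ is a \emph{solution} to \eqref{NS} on $(0,T)$ if, for all $R$,
\[
u\in L^\infty((0,T)\times B_R^+)\cap L^2(0,T;W^{1,2}(B_R^+)),\qquad \pi_u\in L^1(0,T;L^2(B_R^+)),
\]
the equations and the initial condition hold in distributions, $u$ has zero trace on the wall, and
\begin{equation}\label{sub}
\int_0^T\|\pi_u\|_{L^2(B_R^+)}\,dt=o(R^2)\quad\text{as }R\to\infty .
\end{equation}
\end{definition}
Condition \eqref{sub} says that the pressure is sublinear in the mean. It is weaker than the pressure estimate of \cite{MS2}, and it excludes the flows driven by a pressure $f(t)x_1$.

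\begin{theorem}\label{T1}
For every $u_0\in X$ problem \eqref{NS} has a solution defined for all $t>0$ such that, for every $T>0$, with $K$ depending only on $T$ and on a bound for $\|u_0\|_X$,
\begin{equation}\label{main}
\sigma_{u(t)}(r)\le K(1+\sigma_{u_0}(r)),\qquad \|\n u(t)\|_\infty\le Kt^{-1/2}\qquad(r>0,\ 0<t\le T).
\end{equation}
Moreover:
\begin{itemize}
\item[\rm i.] $u_t$, $\n\pi_u$ and $\n^ku$, $k\ge0$, are continuous in $(0,\infty)\times\Rp$. If $u_0$ is continuous, then $u\in C([0,\infty)\times\Rp)$.
\item[\rm ii.] If $\sigma_{u_0}(r)\le C(1+r)^\alpha$ with $0\le\alpha<\frac12$, then for each $\mu\in(2\alpha,1)$ we have $|\pi_u(t,x)|\le C_{T,\mu}\,t^{-(1+\mu)/2}|x|^\mu$ on $(0,T)\times\Rp$.
\item[\rm iii.] Any solution $\bar u$ on $(0,T)$ with the same datum and with $|\bar u|\le C(1+x_2)^\beta$ for some $\beta<1$ coincides with $u$.
\item[\rm iv.] If data converge in $X$, the velocities converge locally uniformly in $(0,\infty)\times\overline{\Rp}$.
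\end{itemize}
\end{theorem}

The integral condition cannot be weakened. By a \emph{modulus} we mean a nondecreasing subadditive function $m:[0,\infty)\to[1,\infty)$.

\begin{theorem}\label{T2}
{\rm i.} Let $m$ be a modulus with $\int_1^\infty m(r)^2r^{-2}dr=\infty$. There is a smooth solenoidal $u_0$, vanishing near the wall and with $\sigma_{u_0}\le cm$, for which \eqref{NS} has no solution with $|u|\le C(1+|x|)^\beta$, $\beta<1$, on any time interval. For a suitable $m$, this $u_0$ belongs to $J_0^p$ for all $p\in[4,\infty)$.

{\rm ii.} There is a sequence in $\mathscr C_0$ that tends to zero in $J^p_0$ for all $p\in[4,\infty)$, but whose finite energy solutions do not tend to zero in $\mathscr D'((0,T)\times\Rp)$ for any $T>0$.
\end{theorem}

Our last result concerns large times. It also admits some growth along the wall.

\begin{theorem}\label{T3}
There are absolute constants $N<\infty$ and $\delta>0$ with the following properties.

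{\rm i.} If $u_0$ is bounded and solenoidal, the solution of Theorem \ref{T1} satisfies
\[
\|u(t)\|_{L^2(B_1^+(x))}+\min\{1,x_2\}\,|u(t,x)|\le C(1+t)^N\qquad(t>0,\ x\in\Rp),
\]
where $C$ depends only on $\|u_0\|_\infty$.

{\rm ii.} If $u_0$ is solenoidal and $|u_0|+|\curl u_0|\le M(1+|x|)^\delta$ in $\Rp$, then \eqref{NS} has a global weak solution, in the sense of compactly supported solenoidal test functions, with
\[
\operatorname*{ess\,sup}_{t<T}\int_{B_R^+}|u|^2+\int_0^T\!\!\int_{B_R^+}|\n u|^2\le R^{2+3\delta}\quad\text{for all }T>0,\ R\ge c(1+M+T)^{1/\delta}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{T1} covers all the data of \cite{MS2}. Together with Theorem \ref{T2}, it shows that the hypothesis $u_0\in L^\infty$ can be deleted for $p<4$ and not for $p\ge4$. Theorem \ref{T2} does not exclude solutions that violate \eqref{sub}. In Theorem \ref{T3} the exponents given by the proof are far from the linear rate known in the plane. We do not obtain a polynomial bound for the maximum norm up to the wall, and we do not claim uniqueness in part ii.
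\end{remark}

\begin{remark}
To prove Theorem \ref{T1} we subtract from $u$ a solution of the Cauchy problem, as is done for exterior domains in \cite{MS1}, after cutting off its stream function near the wall in the manner of Hopf. The remainder has infinite energy. However, it is generated only along a strip, so its energy in a ball of radius $R$ is of order $R$ instead of $R^2$. This closes a local energy estimate of the kind used in \cite{LR,Ze}. Since the drift is unbounded, the balls have to move with the initial velocity. The integral condition defining $X$ appears in \cite{CK} for a pointwise majorant of the velocity. Here it is imposed on the oscillation.

Theorem \ref{T3} needs another argument. We divide a large ball into cells. Large vorticity created at the wall reaches only a small fraction of them. In most of the others, Zelik's use of the vorticity bound shows that little energy is exchanged with the surroundings. Hence little energy can accumulate in the exceptional cells, whatever the flow does there.
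\end{remark}

\section{Notations and preliminary results}\label{prel}
We set $\n^\perp=(-\partial_2,\partial_1)$, $(\dv G)_j=\partial_iG_{ij}$ and $[f]_B:=\inf_{\lambda\in\R}\|f-\lambda\|_{L^2(B)}$. We fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R(x)=\chi(|x|/R)$.

From now on, unless we say otherwise, fields on $\Rp$ are extended to $\R^2$ by reflection: pressures and first components evenly, second components oddly. For continuous fields vanishing on the wall this changes $\sigma_a$ at most by a factor $2$. On reflected fields the Leray projector $\mathbb P$ of the plane acts as the Helmholtz projector of $\Rp$.

A modulus satisfies $m(s)\le(1+s/r)m(r)$. In Sections \ref{cauchy}--\ref{pf1} we assume that
\begin{equation}\label{dini}
\int_1^\infty m(r)^2r^{-2}dr\le M^2,\qquad\text{so that}\quad m(r)\le M\sqrt r\ \text{ for }r\ge1,
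\end{equation}
and $K$ denotes constants depending only on $M$, $T$ and fixed exponents.

We use the following classical facts. For $u_0\in\mathscr C_0$, problem \eqref{NS} has a unique global solution with $u,u_t,\n^2u,\n\pi_u\in L^s((0,T)\times\Rp)$ for all $s\in[2,\infty)$ and $T>0$ \cite{La,So1}. We call it the \emph{regular solution}. In particular, $u$ and $\n u$ are bounded on $[0,T]$. The Stokes semigroup in $\Rp$ or in $\R^2$ satisfies \cite{Uk,BM}
\begin{equation}\label{LpLq}
\|\n^je^{-tA}\mathbb Pf\|_r\le ct^{-\frac j2-\frac1s+\frac1r}\|f\|_s,\qquad j=0,1,\quad1<s\le r<\infty .
\end{equation}
If $0\le y\in L^1(0,T)$ and $y(t)\le Kt^{-1/2}+K\int_0^t(t-s)^{-\theta}y(s)ds$ with $\theta<1$, then $y\le K't^{-1/2}$ (the singular Gronwall lemma).

Let $z$ be divergence free, vanish on the wall and solve $z_t-\Delta z+b\cdot\n z+\n\varpi=g$ with $\n\cdot b=0$. For $\phi$ smooth and compactly supported in $x$, we have the local energy identity
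\begin{equation}\label{LE}
\frac d{dt}\int\phi|z|^2+2\int\phi|\n z|^2=\int|z|^2(\phi_t+\Delta\phi+b\cdot\n\phi)+2\int(\varpi\,z\cdot\n\phi+\phi\,z\cdot g).
\end{equation}
Any function of time may be subtracted from $\varpi$. For the difference of two solutions with the same datum in the sense of Definition \ref{def}, \eqref{LE} is justified by extending $z$ by zero to $t<0$ and mollifying in time.

For a tensor $G\in L^2_{loc}(\R^2)$ with $\int|G|(1+|y|)^{-3}dy<\infty$, let $\Pi[G]$ be the limit, modulo constants, of $\partial_i\partial_j(-\Delta)^{-1}(\chi_nG_{ij})$. It depends only on the symmetric part of $G$. It vanishes if $G$ is constant, or if $G=w\otimes e$ with $e$ constant and $w\in L^2$ divergence free.

\begin{lemma}\label{Lsplit}
On any ball $B_R(x)$ we have $\Pi[G]=\Pi'+\Pi''$, where, for $1<s<\infty$,
\[
\|\Pi'\|_s\le c\|G\|_{L^s(B_{4R}(x))},\qquad \|\n\Pi'\|_s\le c\big\||\dv G|+R^{-1}|G|\big\|_{L^s(B_{4R}(x))},
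\]
\[
\sup_{B_R(x)}|\n\Pi''|\le c\int|G(y)|(R+|y-x|)^{-3}dy .
\]
\end{lemma}
\begin{proof}
Take $\Pi'=\Pi[\chi_{2R}(\cdot-x)G]$ and apply the Calder\'on--Zygmund theorem. The kernel of $\n\partial_i\partial_j(-\Delta)^{-1}$ is $O(|y|^{-3})$, which gives the last bound.
\end{proof}

\begin{lemma}\label{Lmod}
Let $a\in L^2(\R^2)$ be Lipschitz and divergence free, and let $\Pi=\Pi[a\otimes a]$. Then
\[
|\Pi(x)-\Pi(y)|\le c\int_0^{|x-y|}\!\!\int_r^\infty\frac{\sigma_a(s)^2}{s^2}\,ds\,dr,\qquad \|\n\Pi\|_\infty\le c\int_0^\infty\frac{\sigma_a(s)^2}{s^2}\,ds .
\]
\end{lemma}
\begin{proof}
Lemma \ref{Lsplit} with $G=(a-a(x))\otimes(a-a(x))$ shows that the mean oscillation of $\Pi$ on $B_r(x)$ is at most $cr\int_r^\infty\sigma_a^2s^{-2}ds$. Summing over dyadic radii gives the first estimate, and the second follows from it.
\end{proof}

\begin{lemma}\label{Lapp}
For $u_0\in X$ there are $u_0^n\in\mathscr C_0$ with $u_0^n\to u_0$ a.e.\ and $\sigma_{u_0^n}\le c\,\sigma_{u_0}$.
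\end{lemma}
\begin{proof}
Write the zero extension of $u_0$ as $\n^\perp\psi$, with $\psi=0$ for $x_2\le0$. Translate $\psi$ upwards by $2/n$ and mollify it at scale $1/n$. Call the result $\psi_n$, and set $u_0^n=\n^\perp(\chi_n\psi_n)$. With $\sigma=\sigma_{u_0}$, on $B_{2n}$ we have $|\n\psi_n|+n^{-1}|\psi_n|\le c\sigma(n)$. Hence, by subadditivity, $\sigma_{u_0^n}(r)\le\sigma(r)+c\sigma(n)\min\{1,r/n\}\le c\sigma(r)$.
\end{proof}

\section{The pressure of the Stokes problem}
Let $z_0$ and $h(t)$ be solenoidal, and consider
\begin{equation}\label{ST}
z_t-\Delta z+\n q=h,\quad\n\cdot z=0\ \text{ in }(0,T)\times\Rp,\qquad z|_{x_2=0}=0,\quad z(0)=z_0 .
\end{equation}
We need Solonnikov's representation of the pressure \cite{So1,So2} for solutions that may grow. We derive it with the help of Ukai's operator $\partial_2+|D|$ \cite{Uk}, where $|D|=(-\partial_1^2)^{1/2}$. Set
\[
k(\tau,y_2)=\frac{y_2\,e^{-y_2^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}},\qquad
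\cK(\tau,x,y)=-\frac{k(\tau,y_2)}\pi\int_0^\infty\xi\,e^{i\xi(x_1-y_1+ix_2)-\tau\xi^2}d\xi,
\]
and $\cK(\tau)[a]=\int_{\Rp}\cK(\tau,\cdot,y)(a_1+ia_2)(y)\,dy$. Estimating the $\xi$-integral directly, or after $2+j$ integrations by parts, we get
\begin{equation}\label{ker}
|\n_x^j\cK|\le c\,\tau^{-1}e^{-y_2^2/8\tau}\big(|x_1-y_1|+x_2+\sqrt\tau\big)^{-2-j},\qquad j=0,1 .
\end{equation}

\begin{theorem}\label{Trep}
Let $(z,q)$ solve \eqref{ST}, with $q\in L^1(0,T;L^2(B_R^+))$ for all $R$. Suppose that the norms of $z_0$ in $L^2(B_R^+)$, of $z$ in $L^2(0,T;W^{1,2}(B_R^+))$ and of $h$ in $L^1(0,T;L^2(B_R^+))$ grow at most polynomially in $R$. Suppose also that
\[
\int_0^T[q]_{B_R^+}dt=o(R^2),\qquad \int_{\Rp}\frac{e^{-y_2}}{1+y_1^2}\Big(|z_0|+\int_0^T|h|\,dt\Big)dy<\infty .
\]
Then
\begin{equation}\label{rep}
\partial_1q-i\partial_2q=Q_0+Q_1,\qquad Q_0=\cK(t)[z_0],\quad Q_1=\int_0^t\cK(\tau)[h(t-\tau)]\,d\tau .
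\end{equation}
\end{theorem}
\begin{proof}
We normalize $q$ to have zero mean on $B_1^+$, so that it too grows polynomially. Since $q$ is harmonic, $F:=\partial_1q-i\partial_2q-Q_0-Q_1$ is holomorphic in $x_1+ix_2$. We have $|\cK|\le ck\,(|x_1-y_1|+x_2)^{-2}$ and $\int_0^Tk\,d\tau\le c_Te^{-y_2}$. By the hypotheses and the interior gradient estimate for $q$, the function $\int_0^T|F(t,x)|dt$ grows polynomially on the line $x_2=1$, and it tends to zero as $x_2\to\infty$ with $x_1=0$.

Extend $z,q,h$ by zero to $t<0$, so that the force becomes $h+\delta_0(t)z_0$. Convolve in $t$ with $\vartheta\in C_0^\infty(0,\infty)$, and in $x_1$ with a function $\varrho$ such that $\hat\varrho\in C_0^\infty(\R\setminus\{0\})$. We keep the names $z,q,h$. They are now smooth in $(t,x_1)$, and $|D|$ acts on them as a convolution with a Schwartz function. By the equations, $q$ is smooth up to the wall, $\partial_2^2z$ is locally in $L^2$, and $h_2$ vanishes on the wall.

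The function $n=(\partial_2+|D|)q$ satisfies $\partial_2n=|D|n$, so $n(\cdot,x_2)=e^{-s|D|}n(\cdot,x_2+s)$. Letting $s\to\infty$ gives $n=0$, because the spectrum stays away from zero. Therefore $v:=(\partial_2+|D|)z_2=-\partial_1z_1+|D|z_2$ vanishes on the wall and solves
\[
v_t-\Delta v=-\partial_1h_1+|D|h_2 .
\]
On the wall, the second component of \eqref{ST} reads $\partial_2q=\partial_2^2z_2=\partial_2v$. The Green function of the heat equation in $\Rp$ now gives
\[
\partial_2q=e^{-x_2|D|}\int_0^t\!\!\int_0^\infty k(\tau,y_2)\,e^{\tau\partial_1^2}(-\partial_1h_1+|D|h_2)(t-\tau,\cdot,y_2)\,dy_2\,d\tau .
\]
Since $\partial_2q=-|D|q$, the multiplier that yields $\partial_1q-i\partial_2q$ from $h_1+ih_2$ is $-2\xi_+k\,e^{-x_2|\xi|-\tau\xi^2}$. This is the symbol of $\cK$.

We have shown that $\varrho*\vartheta*F=0$ for all such $\varrho$. Thus $\vartheta*F$ is a polynomial on the line $x_2=1$, and hence a polynomial in $x_1+ix_2$. It tends to zero along the $x_2$-axis, so it vanishes.
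\end{proof}

\begin{lemma}\label{LQ}
Let $t\le T$. If $|a|\le(1+y_2)^{1/2}$, then
\begin{equation}\label{Q0}
|\cK(t)[a](x)|\le c_T\,t^{-1/2}(x_2+\sqrt t)^{-1}.
\end{equation}
Let $\frac1s<\theta<\frac1r\le1$, $\epsilon=\frac12(\theta-\frac1s)$, $R\ge1$, and let $\bar x$ lie on the wall. Then
\begin{equation}\label{Q1}
\|Q_1(t)\|_{L^r(B_R^+(\bar x))}\le c_TR^{\frac2r-\theta}\int_0^t\tau^{\epsilon-1}\sum_{l\ge1}2^{-l}(2^lR)^{-\frac1s}\|e^{-y_2}h(t-\tau)\|_{L^s(|y_1-\bar x_1|<2^lR)}\,d\tau .
\end{equation}
\end{lemma}
\begin{proof}
Estimate \eqref{Q0} follows by integrating \eqref{ker}. For \eqref{Q1} we apply H\"older's inequality in $y_2$, using $\|e^{y_2-y_2^2/8\tau}\|_{L^{s'}(dy_2)}\le c_T\tau^{1/2s'}$.

On $|y_1-\bar x_1|<2R$ we then apply Young's inequality in $x_1$. For the $L^s(dx_1)$ norm this gives the factor
\[
\tau^{-1+1/2s'}(x_2+\sqrt\tau)^{-1}\le x_2^{-\theta}\tau^{\epsilon-1}.
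\]
Passing to $L^r(B_R^+(\bar x))$ gives $R^{\frac1r-\frac1s}R^{\frac1r-\theta}$. On $2^{l-1}R\le|y_1-\bar x_1|<2^lR$, $l\ge2$, H\"older's inequality gives the pointwise factor $\tau^{-1+1/2s'}(2^lR)^{-1-1/s}$, which is sufficient because $\theta<1$.
\end{proof}

\section{An auxiliary Cauchy problem}\label{cauchy}
Let $U_0\in C_0^\infty(\R^2)$ be divergence free with $\sigma_{U_0}\le m$. Let $U$ be the smooth finite energy solution of the Navier--Stokes equations in $\R^2$ with datum $U_0$, and let $\pi_U=\Pi[U\otimes U]$. We introduce the lines
\[
\gamma_y(t):=y+tU_0(y),\qquad y\in\R^2 .
\]
By Brouwer's theorem, at least one of them passes through each point $(t,x)$. With $r_0=\max\{1,4M^2T^2\}$, \eqref{dini} gives
\begin{equation}\label{r0}
Tm(r)\le r/2\quad\text{for }r\ge r_0 .
\end{equation}

\begin{theorem}\label{TU}
For $0<t\le T$ and $x,y\in\R^2$,
\begin{equation}\label{U}
|U(t,x)-U_0(y)|\le Km(|x-\gamma_y(t)|),\qquad\|\n U(t)\|_\infty+\|\n\pi_U(t)\|_\infty\le Kt^{-1/2}.
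\end{equation}
In particular, $\sigma_{U(t)}\le Km$.
\end{theorem}
\begin{proof}
Put $I(t)=\int_0^t\|\n\pi_U\|_\infty ds$ and $v(t,x)=U(t,x+\gamma_y(t))-U_0(y)$. By Galilean invariance, $v$ solves the Navier--Stokes equations. For $r\ge r_0$ and $\epsilon=m(r)/r$ let
\[
S=(1-\epsilon t)^{-1}\Big(\epsilon\sqrt{1+|x|^2}+m(r)+I(t)+3\epsilon t\Big).
\]
Then $S>|v|$ at $t=0$ and for large $|x|$, and $S_t-\Delta S-S|\n S|>I'$. At a first contact point $|v|=S$, the component of $v$ in the direction of its value there would give the opposite inequality. Hence $|v|<S$, and by \eqref{r0} we get $|v|\le9m(r)+2I(t)$ for $|x|\le r$. Therefore
\begin{equation}\label{osc}
|v(t,x)|\le Km(|x|)+2I(t),\qquad\sigma_{U(t)}\le Km+4I(t).
\end{equation}

Suppose that $I\le I_*$ on some interval $[0,t_*]$, and allow $K$ to depend on $I_*$. Let $\Lambda(t)=\|\n U(t)\|_\infty$. Since $\sigma_{U(t)}(r)\le\min\{\Lambda r,K\}$ for $r\le1$, Lemma \ref{Lmod} gives $I'\le K(1+\Lambda)$. Duhamel's formula for $\n v(t,0)$, together with $|v|\le K(1+|x|)$, gives
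\[
\Lambda(t)\le Kt^{-1/2}+K\int_0^t(t-s)^{-1/2}(1+\Lambda(s))\,ds .
\]
So $\Lambda+I'\le Kt^{-1/2}$ on $(0,t_*]$. It remains to bound $I(T)$.

Taking $I_*=1$, we see that $I\le1$ up to a time $t_0\ge1/K$. By the maximum principle, $|\curl U|\le K$ on $[t_0,T]$. We now split the scales as in Serfati's argument \cite{Se}. For $t\ge t_0$ let $\ell=1+I(t)$. By \eqref{osc}, $\sigma_{U(t)}(2\ell)\le K\ell$. The interior estimate for the div--curl system then gives $\|\n U\|_{L^8(B_\ell(x))}\le K\ell^{1/4}$, and so $\sigma_{U(t)}(r)\le K\ell^{1/4}r^{3/4}$ for $r\le\ell$. We use this bound for $r\le\ell$ and \eqref{osc} for $r\ge\ell$ in Lemma \ref{Lmod}. The result is $I'\le K\ell=K(1+I)$, whence $I(T)\le K$.
\end{proof}

\section{The perturbed Navier--Stokes IBVP}
Let $u$ be the regular solution with datum $u_0\in\mathscr C_0$. We assume that the reflection $U_0$ of $u_0$ satisfies $\sigma_{U_0}\le m$, and we let $U$ be as in Section \ref{cauchy}.

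\begin{theorem}\label{Tw}
For $0<t\le T$ we have $\|u(t)-U(t)\|_\infty+t^{1/2}\|\n u(t)\|_\infty\le K$.
\end{theorem}

The proof consists of the three lemmas below. The lines $\gamma_y$ with $y_2=0$ are at rest, so \eqref{U} gives $|U|\le Km(|x_2|)$. By symmetry, $U=\n^\perp\Psi$ with $\Psi$ odd in $x_2$. With $\eta=1-\chi(2|x_2|)$ we define
\[
V=\n^\perp(\eta\Psi),\qquad f=V_t-\Delta V+V\cdot\n V+\n\pi_U .
\]
Then $V=U$ and $f=0$ for $|x_2|>1$. The function $\Psi_t-\Delta\Psi$ vanishes on the wall, and in the strip $|x_2|\le1$ its gradient has modulus $|U\cdot\n U+\n\pi_U|\le Kt^{-1/2}$. Since
\[
V_t-\Delta V=\n^\perp\big(\eta(\Psi_t-\Delta\Psi)-2\eta'\partial_2\Psi-\eta''\Psi\big),
\]
we obtain
\begin{equation}\label{V}
|V-U|\le K,\qquad|\n V|+|f|\le Kt^{-1/2},\qquad|V-\dot\gamma_y|\le K(1+|x-\gamma_y(t)|)^{1/2}.
\end{equation}
Apply the Calder\'on--Zygmund theorem to the part of $f$ in $B_{2R}(x)$, and integrate the kernel $|x-y|^{-2}$ over the rest of the strip. This gives
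\begin{equation}\label{Pf}
\|\mathbb Pf(t)\|_{L^s(B_R(x))}\le Kt^{-1/2}R^{1/s}\qquad(R\ge1,\ 1<s<\infty).
\end{equation}

The field $w=u-V$ vanishes on the wall. Its initial value is bounded by $K$ and supported in $|x_2|\le1$. It solves
\begin{equation}\label{PNS}
w_t-\Delta w+u\cdot\n w+\n(\Pi+q)=g:=-w\cdot\n V-\mathbb Pf,\qquad\Pi:=\Pi[w\otimes(w+2V)],
\end{equation}
with $\n q\in L^2((0,T)\times\Rp)$. The field $h:=g-u\cdot\n w-\n\Pi$ is solenoidal, so Theorem \ref{Trep} applies to $(w,q)$.

For fixed $t\le T$ we define the tubes $\cT_\rho(y)=\{(s,x):0<s<t,\ |x-\gamma_y(s)|<\rho\}$. For $R\ge r_0$ we set
\[
\cN(t)=R+\sup_{s\le t,\,x}\|w(s)\|^2_{L^2(B_R(x))}+\sup_y\|\n w\|^2_{L^2(\cT_R(y))}.
\]
This function is finite and continuous, because $w\in C([0,T];W^{1,2})$.

\begin{lemma}\label{Len}
There is $R=R(M,T)$ such that, with $t=T$,
\[
\cN(T)+\sup_y\Big(\|w\|_{L^4(\cT_R(y))}+\|\n(\Pi+q)\|_{L^{6/5}(\cT_R(y))}\Big)\le K .
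\]
\end{lemma}
\begin{proof}
The constants $K$ are independent of $R$ until $R$ is chosen.

For $\lambda\ge1$, the tube $\cT_{\lambda R}(y)$ is covered by $c\lambda^2$ tubes of radius $R$. Indeed, by \eqref{r0}, each of its points lies on a line $\gamma_{y'}$ with $|y'-y|\le2\lambda R$, and lines starting less than $R/2$ apart stay less than $R$ apart. Ladyzhenskaya's inequality gives $\|w\|_{L^4(\cT_R(y))}^2\le K\cN$.

Fix $\gamma=\gamma_y$, where by symmetry we may assume $y_2\ge0$. We have $\Pi=\Pi[G]$ with $G=w\otimes(w+2V-2\dot\gamma)$ and $\dv G=w\cdot\n w+2w\cdot\n V$. From \eqref{V}, H\"older's inequality and $R\le\cN$ we get
\[
\|G\|_{L^2(\cT_{8R}(y))}+\|\dv G\|_{L^{4/3}(\cT_{8R}(y))}\le K\cN,
\]
\[
\int\frac{|G|\,dx}{(R+|x-\gamma|)^3}\le K\sum_{l\ge0}\frac{4^l\big(\cN+(2^lR)^{1/2}R\,\cN^{1/2}\big)}{(2^lR)^3}\le\frac{K\cN}{R^2}.
\]
So Lemma \ref{Lsplit} yields
\begin{equation}\label{Pi}
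\int_0^t[\Pi]_{B_{2R}(\gamma(s))}ds+\|\n\Pi\|_{L^{4/3}(\cT_{2R}(y))}\le K\cN .
\end{equation}

Together with \eqref{Pf}, this bounds $(1+|x_2|)^{-1/2}h$ by $K\cN$ in $L^{4/3}$ of every tube of radius $R$. Let $\bar x$ be any point of the wall. The set $\{|x_1-\bar x_1|<R,\ lR\le x_2<(l+1)R\}$ lies at all times in $\cT_{(l+2)R}(\bar x)$. Summing over $l$, and then over adjacent columns, we find
\[
\|e^{-x_2}h\|_{L^{4/3}((0,t)\times\{|x_1-\bar x_1|<\rho,\ x_2>0\})}\le K(\rho/R)^{3/4}\cN\qquad(\rho\ge R).
\]
We use \eqref{Q1} with $s=\frac43$, $\theta=\frac45$, $r=\frac65$. By \eqref{Q0}, $|Q_0|\le Kt^{-3/5}x_2^{-4/5}$. Hence
\begin{equation}\label{qwall}
\|\n q\|_{L^{6/5}((0,t)\times B_\rho(\bar x))}\le K\rho^{\frac53-\frac45}R^{-\frac34}\cN\qquad(\rho\ge R).
\end{equation}
Now take $\bar x=(y_1,0)$, and note that $|\gamma(s)-y|\le\frac12\max\{y_2,R\}$. If $y_2\le8R$, the tube $\cT_{2R}(y)$ stays in $B_{14R}(\bar x)$. If $y_2>8R$, it stays in $B_{2y_2}(\bar x)\cap\{x_2>y_2/4\}$, and we combine \eqref{qwall} for $\rho=3y_2$ with the mean value inequality for $\n q$. In both cases we get the first of the estimates
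\begin{equation}\label{qtube}
\|\n q\|_{L^{6/5}(\cT_{2R}(y))}\le KR^{7/60}\cN,\qquad\int_0^t[q]_{B_{2R}(\gamma(s))}ds\le KR^{9/20}\cN .
\end{equation}
The second follows by the Sobolev--Poincar\'e inequality.

We apply \eqref{LE} with $\phi=\zeta^2$ and $\zeta=\chi_R(x-\gamma(s))$, so that $\phi_s+u\cdot\n\phi=(w+V-\dot\gamma)\cdot\n\phi$. By \eqref{V}, \eqref{Pi} and \eqref{qtube}, the terms containing derivatives of $\phi$ have time integrals at most $KR^{-11/20}\cN^{3/2}$. Also $\|\zeta w(0)\|_2^2\le KR$ and $|\int\phi\,w\cdot g|\le Ks^{-1/2}(\|\zeta w\|_2^2+R)$. Gronwall's lemma and the supremum over $y$ give
\[
\cN(t)\le K_1R+K_1R^{-11/20}\cN(t)^{3/2},\qquad\cN(0)\le K_1R .
\]
Choose $R\ge r_0$ with $R^{1/20}>(2K_1)^{3/2}$. By continuity, $\cN(t)<2K_1R$ on $[0,T]$.
\end{proof}

To gain regularity we localize. By \eqref{r0}, a line $\gamma_y$ that meets the strip $|x_2|\le5$ during $[0,T]$ stays within a distance $\rho_0\le K$ of the point $(y_1,0)$. We use two kinds of \emph{charts} $(\gamma,D,\rho)$:
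\begin{itemize}
\item $\gamma$ is at rest on the wall, $D=\Rp$ and $\rho=\rho_0+1$;
\item $\gamma$ stays in $\{x_2>5\}$, $D=\R^2$ and $\rho=1$.
\end{itemize}
In a chart we use the coordinate $x-\gamma(t)$ and set $D_r=D\cap B_r$. At any time, each $B_1^+(x)$ lies in the set $D_\rho$ of some chart. On $D_{4\rho}$, equation \eqref{PNS} becomes
\begin{equation}\label{chart}
w_t-\Delta w+b\cdot\n w+\n\varpi=g,\qquad b=u-\dot\gamma,\quad|b|\le|w|+K,\quad\varpi=\Pi+q .
\end{equation}
By the covering property, the bounds of Lemma \ref{Len} hold on $(0,T)\times D_{4\rho}$.

\begin{lemma}\label{L52}
For $t\le T$ and all $x$, $\|w(t)\|_{L^{5/2}(B_1(x))}\le K$.
\end{lemma}
\begin{proof}
Fix a chart and put $\zeta=\chi_\rho$. Write $w=\n^\perp\varphi$, normalized by $\varphi=0$ on the wall in the first kind of chart and by $\int\zeta\varphi=0$ in the second. Normalize $\varpi$ to have zero mean on $D_{2\rho}$. We claim that $\varpi$ and $e:=\varphi_t-\Delta\varphi$ are bounded by $K$ in $L^{6/5}(0,T;L^2(D_{2\rho}))$.

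Both $\n\varpi$ and $\n^\perp e=w_t-\Delta w$ are bounded in $L^{6/5}((0,T)\times D_{4\rho})$. So it suffices to control an average or a trace of $e$. In the second kind of chart, $\int\zeta e=\int\n\zeta\cdot\n\varphi$ is bounded. In the first kind, $e=\partial_2w_1$ on the wall. There $\chi_{2\rho}w$ solves the Dirichlet heat equation with bounded initial value and with force bounded in $L^{6/5}$. It is therefore the sum of a function with gradient at most $Kt^{-1/2}$ and, by maximal regularity, of a function bounded in $L^{6/5}(0,T;W^{2,6/5})$. So the trace of $e$ on $\{|x_1|<2\rho\}$ is bounded in $L^{6/5}$. This proves the claim.

The field $v=\n^\perp(\zeta\varphi)$ is divergence free, vanishes on $\partial D$, and satisfies $|v(0)|\le K$ and
\[
v_t-\Delta v+\n(\zeta\varpi)=H-b\cdot\n v .
\]
Here $H$ is supported in $\overline{D_{2\rho}}$, and
\[
|H|\le c\big(|g|+|\varpi|+|e|+|\n w|+(1+|b|)(|w|+|\varphi|)\big).
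\]
Thus $H$ is bounded by $K$ in $L^{6/5}(0,T;L^2)$. Let $y=\|\n v\|_4$ and $a=\|b\|_{L^4(D_{2\rho})}$, so that $\|a\|_{L^4(0,T)}\le K$. By \eqref{LpLq},
\[
y(t)\le Kt^{-1/2}+c\int_0^t(t-s)^{-3/4}\big(\|H\|_2+ay\big)ds .
\]
The Hardy--Littlewood--Sobolev inequality gives
\[
\|y\|_{L^{12/7}(0,t)}\le K+c_1\|ay\|_{L^{6/5}(0,t)}.
\]
Divide $(0,T)$ into at most $K$ intervals on which $\|a\|_{L^4}\le1/(2c_1)$. Absorbing on these intervals one after the other, we get $\|y\|_{L^{12/7}(0,T)}\le K$. Hence $H-b\cdot\n v$ is bounded in $L^{6/5}(0,T;L^2)$. Since $t^{-1/10}\in L^6(0,T)$, \eqref{LpLq} yields $\|v(t)\|_{5/2}\le K$. Finally, $v=w$ on $D_\rho$.
\end{proof}

\begin{lemma}\label{Linf}
For $0<t\le T$, $\|w(t)\|_\infty+t^{1/2}\|\n w(t)\|_\infty\le K$.
\end{lemma}
\begin{proof}
Let $\Lambda(t)=t^{-1/2}+\|\n w(t)\|_\infty$. Lemma \ref{L52} gives $\|w\|_\infty\le K\Lambda$. We use Lemma \ref{L52}, estimate \eqref{Pf}, and Lemma \ref{Lsplit} on $B_1(x)$ with $G=w\otimes(w+2V-2V(t,x))$. They show that $g$, $w\cdot\n w$, $\n\Pi$ and $(1+|x_2|)^{-1/2}h$ are bounded by $K\Lambda(t)$ in $L^{5/2}$ of every unit ball. Next we apply \eqref{Q1} with $s=\frac52$, $\theta=\frac37$, $r=\frac94$ and $R=2x_2+2$, together with the mean value inequality if $x_2>2$. This gives
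\[
\|Q_1(t)\|_{L^{9/4}(B_1^+(x))}\le K\tilde\Lambda(t),\qquad\tilde\Lambda(t):=\int_0^t\tau^{-69/70}\Lambda(t-\tau)\,d\tau .
\]

By \eqref{chart}, in any chart $\chi_\rho w$ solves the Dirichlet heat equation in $D$ with bounded initial value and a force $F_1+F_0$. The first part satisfies $\|F_1\|_{9/4}\le K(\Lambda+\tilde\Lambda)$. The second comes from $Q_0$, and by \eqref{Q0} it satisfies $\|\sup_{x_1}|F_0(s)|\|_{L^2(dx_2)}\le Ks^{-3/4}$. For $j=0,1$, the Gaussian bounds for the heat kernel give
\[
\|\n^jw(t)\|_\infty\le Kt^{-\frac j2}+K\int_0^t(t-s)^{-\frac j2-\frac49}(\Lambda+\tilde\Lambda)\,ds+K\int_0^t(t-s)^{-\frac j2-\frac14}s^{-\frac34}ds .
\]
The last integral equals $ct^{-j/2}$. For $j=1$ we get $\Lambda\le Kt^{-1/2}+K\int_0^t(t-s)^{-17/18}\Lambda\,ds$, hence $\Lambda\le Kt^{-1/2}$. The case $j=0$ then bounds $w$.
\end{proof}
Theorem \ref{Tw} follows from Lemma \ref{Linf} and \eqref{V}.

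\section{Proof of Theorem \ref{T1}}\label{pf1}
\subsection{Existence}\label{exist}
First let $u$ be as in Theorem \ref{Tw}. Then $\sigma_{u(t)}\le Km$ and $|u|\le Km(x_2)$. Write $\pi_u=\Pi+q$, where now $\Pi=\Pi[u\otimes u]$. Lemma \ref{Lmod} gives $|\n\Pi|\le Kt^{-1/2}$. So $(u,q)$ solves \eqref{ST} with $h=-u\cdot\n u-\n\Pi$, and $|h|\le Kt^{-1/2}(1+x_2)^{1/2}$. By \eqref{rep} and \eqref{Q0}, for each $\mu\in(0,1)$,
\begin{equation}\label{gradq}
|\n q|\le Kt^{-\frac{1+\mu}2}x_2^{\mu-1}.
\end{equation}
With the normalization $\pi_u(t,0)=0$, this and Lemma \ref{Lmod} give
\begin{equation}\label{press}
|\pi_u(t,x)|\le Kt^{-\frac{1+\mu}2}\Big(|x|^\mu+\int_0^{|x|}\!\!\int_{1+r}^\infty\frac{m(s)^2}{s^2}\,ds\,dr\Big).
\end{equation}
The bracket is $o(|x|)$. By \eqref{LE}, $\n u$ is bounded in $L^2((0,T)\times B_R^+)$ in terms of $K$ and $R$. For $\zeta\in C_0^\infty(\Rp)$, \eqref{gradq} gives $|(\partial_t-\Delta)(\zeta u)|\le K_\zeta t^{-3/4}$. Therefore
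\begin{equation}\label{init}
\|\zeta u(t)-e^{t\Delta}(\zeta u_0)\|_\infty\le K_\zeta t^{1/4}.
\end{equation}

Now let $u_0\in X$, and take the data $u_0^n$ of Lemma \ref{Lapp} with $m=1+c\sigma_{u_0}$. The above estimates hold for the regular solutions $u^n$, uniformly in $n$. Away from $t=0$ the $u^n$ are uniformly Lipschitz in $x$, and $u^n_t$ is locally bounded in $W^{-1,\infty}$. So a subsequence converges locally uniformly in $(0,\infty)\times\overline{\Rp}$. By \eqref{press} with $\mu=\frac12$, we may assume that the pressures converge weakly in $L^{5/4}(0,T;L^2(B_R^+))$ for all $T$ and $R$. The limit $(u,\pi_u)$ is a solution that satisfies \eqref{main}, \eqref{press} and \eqref{init}. Estimate \eqref{press} gives ii, and \eqref{init} gives the continuity at $t=0$.

By Serrin's interior regularity theorem \cite{Sr}, all spatial derivatives of $u$ are locally bounded in $(0,\infty)\times\Rp$. By interpolation they are continuous. By Lemma \ref{Lsplit} and dominated convergence, $\Pi[u^n\otimes u^n]\to\Pi[u\otimes u]$ modulo constants, and $\n\Pi[u\otimes u]$ is continuous in $(0,\infty)\times\Rp$. So the limit $h$ is continuous and obeys the same bound as before. Theorem \ref{Trep} and dominated convergence show that $\n q$ is continuous. Hence so are $\n\pi_u$ and $u_t$, and i is proved.

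\subsection{Uniqueness}
\begin{lemma}\label{Ldiff}
Let $\bar u$ solve \eqref{NS}, and let $u$ solve the same problem, with the same datum, under a bounded body force $f$. Assume that, for some $\beta\in[\frac12,1)$ and all $R\ge1$,
\[
|u|+|\bar u|\le C_0(1+|x|)^\beta,\qquad|f|+t^{1/2}|\n u|\le C_0,\qquad\int_0^T[\varpi]_{B_R}dt\le C_0R^2,
\]
where $\varpi=\pi_{\bar u}-\pi_u$. Then $z=\bar u-u$ satisfies, for $R\ge1$ and $t\le T$,
\[
Y_R(t)^2:=R^{-2}\Big(\sup_{s\le t}\int_{B_R}|z|^2+\int_0^t\!\!\int_{B_R}|\n z|^2\Big)\le C(C_0,\beta,T).
\]
\end{lemma}
\begin{proof}
We have $z_t-\Delta z+\bar u\cdot\n z+\n\varpi=-z\cdot\n u-f$. Put $y_R=R^{-1}\sup_{s\le t}\|z\|_{L^2(B_R)}\le Y_R$. Identity \eqref{LE} with $\phi=\chi_R^2$ and Gronwall's lemma give
\begin{equation}\label{Y}
Y_R^2\le Cy_{2R}\Big(tR^{\beta-1}y_{2R}+R^{-2}\int_0^t[\varpi]_{B_{2R}}ds+\|f\|_\infty\Big).
\end{equation}
Since $y_R\le CR^\beta$, it follows that $Y_R\le CR$. For large $R$, \eqref{Y} also gives $Y_R^2\le\frac1{16}Y_{2R}^2+C$. Iterating this inequality proves the lemma.
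\end{proof}

Let $u$ be the solution of Section \ref{exist}, and let $\bar u$ be as in iii. We may assume $\beta\ge\frac12$. By Lemma \ref{Ldiff}, $Y=\sup_{R\ge1}Y_R(t)$ is finite. Write $\varpi=\Pi+q$ with $\Pi=\Pi[G]$ and $G=z\otimes(u+\bar u)$. We have
\[
|G|\le C(1+|x_2|)^\beta|z|,\qquad|\dv G|\le C(1+|x_2|)^\beta|\n z|+Cs^{-1/2}|z| .
\]
Lemma \ref{Lsplit} gives $[\Pi]_{B_R}\le CR^{1+\beta}Y$. By \eqref{sub} it follows that $\int_0^t[q]_{B_R}ds=o(R^2)$. On unit balls, Lemma \ref{Lsplit} gives
\[
\frac{\|\n\Pi(s)\|_{L^2(B_1(x))}}{(1+|x_2|)^\beta}\le C\big\||\n z|+s^{-1/2}|z|\big\|_{L^2(B_4(x))}+C\int\frac{|z(s,y)|\,dy}{(1+|x-y|)^{3-\beta}}.
\]
The last kernel is integrable. So the last term has $L^2(B_R)$ norm at most $CRY$, by Young's inequality on $|y|<2R$ and a dyadic sum elsewhere. Thus the solenoidal field $h=-\bar u\cdot\n z-z\cdot\n u-\n\Pi$ satisfies
\[
\int_0^t\|(1+x_2)^{-\beta}h\|_{L^2(B_R^+)}ds\le Ct^{1/2}RY .
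\]
Summing over the layers $lR\le x_2<(l+1)R$, we obtain
\[
\int_0^t\|e^{-x_2/2}h\|_{L^2(|x_1|<R,\ x_2>0)}\,ds\le Ct^{1/2}RY .
\]

Hence Theorem \ref{Trep} applies to $(z,q)$, with $z_0=0$. Estimate \eqref{Q1} with $r=1$, $\theta=\frac34$, $s=2$ and the Sobolev--Poincar\'e inequality give $\int_0^t[q]_{B_R}ds\le Ct^{1/2}R^{7/4}Y$. Now \eqref{Y} with $f=0$ becomes $Y^2\le Ct^{1/2}Y^2$, where $C$ depends only on $T$, $\beta$ and the pointwise bounds for $\bar u$, $u$ and $\n u$. So $z=0$ on an interval of length $(2C)^{-2}$. Repeating the argument proves iii.

Finally, let $u_0^n\to u_0$ in $X$. Then $u_0^n\to u_0$ in $L^\infty_{loc}$, the constants $K$ are uniform in $n$, and the bracket in \eqref{press} is $o(|x|)$ uniformly in $n$. By the compactness argument of Section \ref{exist}, every subsequence of the solutions has a further subsequence that converges to a solution with datum $u_0$. By iii this solution is $u$, which proves iv.\qed

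\section{Proof of Theorem \ref{T2}}
Let $\theta_0=x_1/|x|^2$. There is $\Phi\in\mathscr C_0$, supported in $\{2<|x|<4\}$, with
\[
c_\Phi:=\int_{\Rp}\Phi\otimes\Phi:\n^2\theta_0>0 .
\]
Indeed, take $\Phi=\lambda^{-1}\n^\perp(b\sin\lambda x_2)$, where $b\not\equiv0$ is supported in a small ball on which $\partial_1^2\theta_0>0$. As $\lambda\to\infty$, $c_\Phi\to\frac12\int b^2\partial_1^2\theta_0$. For $R_k=4^k$ and $0\le a_k\le1$ we set
\begin{equation}\label{data}
u_0=\sum_{k\ge1}a_kR_k^{1/2}\Phi(x/R_k).
\end{equation}
The terms have disjoint supports, contained in a cone $x_2\ge c|x|$. Moreover $|u_0|\le c|x|^{1/2}$, and $\n u_0$ and $u_0\cdot\n u_0-\Delta u_0$ are bounded.

Suppose that $u$ is a solution on $(0,T)$ with $|u|\le C(1+|x|)^\beta$. We regard $u_0$ as a stationary solution with zero pressure and bounded force. Lemma \ref{Ldiff} shows that $z=u-u_0$ satisfies $\|z(t)\|_{L^2(B_\rho^+)}\le C\rho$ for $\rho\ge1$.

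For large $j<l$, we test \eqref{NS} with $\phi=\eta\n\theta\in C_0^\infty(\Rp)$, where
\[
\theta=(\chi_{R_l}-\chi_{R_j})\theta_0,\qquad\eta=1-\chi\big(x_2|x|^{-1/2}\big).
\]
Since $z$ is solenoidal, $\int z\cdot\n\theta=0$. So, with all integrals taken over $\Rp$,
\[
\int(\eta-1)z(T)\cdot\n\theta=\int_0^T\!\!\int\big(u\cdot\Delta\phi+u\otimes u:\n\phi+\pi_u\n\eta\cdot\n\theta+\pi_u\eta\Delta\theta\big).
\]

Consider a dyadic annulus $|x|\sim\rho\ge R_j$. Its part in the layer $\{x_2<2|x|^{1/2}\}$ has area at most $c\rho^{3/2}$. There $u=z$, and
\[
|\n\theta|+|\Delta\phi|\le c\rho^{-2},\qquad|\n\phi|\le c\rho^{-5/2},\qquad|\n\eta\cdot\n\theta|\le c\rho^{-3}.
\]
The last bound holds because $\theta$ is even in $x_2$. So the layer contributes at most $C\rho^{-1/4}$ to each term other than the last. Outside the layer, $\phi=\n\theta$. There $u\cdot\Delta\phi$ and $(u\otimes u-u_0\otimes u_0):\n\phi$ contribute at most $C\rho^{-1/2}$. Summing over $\rho$, and computing $\int u_0\otimes u_0:\n^2\theta$ by scaling, we obtain
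\begin{equation}\label{obs}
\Big|Tc_\Phi\sum_{k=j}^{l-1}a_k^2+\int_0^T\!\!\int\pi_u\eta\Delta\theta\Big|\le CR_j^{-1/4}.
\end{equation}
Since $\theta_0$ is harmonic, $\Delta\theta$ is supported in the two annuli $R\le|x|\le2R$ with $R\in\{R_j,R_l\}$, where it is $O(R^{-3})$. By \eqref{sub}, the contribution of each annulus tends to zero as its radius grows. Thus the existence of $u$ forces $\sum a_k^2<\infty$.

To prove i, take $a_k=\min\{1,m(R_k)R_k^{-1/2}\}$. Then $\sum a_k^2=\infty$. Since the supports are disjoint,
\[
\sigma_{u_0}(r)\le c\sup_km(R_k)\min\{1,r/R_k\}\le cm(r).
\]
For $m(r)=(e+r)^{1/2}\log^{-1/2}(e+r)$ we have $a_k\le ck^{-1/2}$. Hence $\sum a_k^pR_k^{2-p/2}<\infty$ for $p\ge4$, and the series \eqref{data} converges in $J_0^p$.

To prove ii, define $u_0^n$ by $a_k=n^{-1/2}$ for $n<k\le2n$ and $a_k=0$ otherwise. For $p\ge4$, $\|\n u_0^n\|_p^p\le cn^{1-p/2}\to0$. Since $\sigma_{u_0^n}(r)^2\le c\sum a_k^2\min\{R_k,r^2/R_k\}$, the sequence is bounded in $X$. By \eqref{main} and \eqref{press}, the constant in \eqref{obs} is therefore independent of $n$. Letting $l\to\infty$ we get, for $n\ge j$,
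\[
\Big|Tc_\Phi+\int_0^T\!\!\int\pi_{u^n}\psi_j\Big|\le CR_j^{-1/4},\qquad\psi_j:=\eta\,\Delta\big((1-\chi_{R_j})\theta_0\big)\in C_0^\infty(\Rp).
\]
The function $\psi_j$ is odd in $x_1$, so it is the divergence of a field in $C_0^\infty(\Rp)$. Suppose that $u^n\to0$ in distributions. By the compactness in Section \ref{exist}, the convergence is then locally uniform for $0<t\le T$. Testing the equation with this field shows that the pressure integral tends to zero. So $Tc_\Phi\le CR_j^{-1/4}$ for all large $j$, a contradiction.\qed

\section{Proof of Theorem \ref{T3}}
\subsection{A local energy estimate for large times}
In this subsection $B_R=B_R(x_0)$, with $x_0\in\overline{\Rp}$ fixed. We let $u$ be a regular solution, possibly observed from a positive time on, which we then rename $t=0$. We put $\omega=\curl u$ and
\[
E(R,t)=\sup_{s\le t}\int_{B_R}|u|^2+\int_0^t\!\!\int_{B_R}|\n u|^2 .
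\]

\begin{theorem}\label{Tpoly}
There are absolute constants $\delta\in(0,\frac1{10})$ and $R_*\geq1$ with the following property. Let $R_0\ge R_*$ and $T\le R_0^\delta$. Suppose that $(R_0+|x-x_0|)^\delta$ bounds $|u(0,x)|$ in $\Rp$ and $|\omega(0,x)|$ in $\{x_2>2\}$. Then $E(R,T)\le R^{2+3\delta}$ for all $R\ge R_0$.
\end{theorem}
\begin{proof}
Let $\kappa=1/60$. Assume that, for some $t\le T$,
\begin{equation}\label{boot}
E(R,t)\le R^{2+3\delta},\qquad\int_0^t\!\!\int_{B_R}|u|^3\le R^{3-\kappa}\qquad\text{for all }R\ge R_0 .
\end{equation}
This holds at $t=0$ if $R_*$ is large. For a regular solution, the suprema over $R$ of the two quotients in \eqref{boot} are continuous in $t$. So it suffices to recover \eqref{boot} with a factor $\frac12$.

We write $a\lesssim b$ for $a\le c_\delta R^{c\delta}b$, where $c$ is absolute. We take $\delta$ small, and then $R_*$ large. As before, $\pi_u=\Pi+q$ with $\Pi=\Pi[u\otimes u]$, and $h=-u\cdot\n u-\n\Pi$.

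\smallskip\emph{Step 1: the harmonic pressure.} We claim that
\begin{equation}\label{qL1}
\|\n q\|_{L^1((0,t)\times B_R)}\le c_\delta R^{2-4\kappa}\qquad(R\ge R_0).
\end{equation}
Let $d$ be the height of $x_0$, and let $\bar x$ be its projection on the wall. Suppose first that $R\ge\max\{R_0,d\}$. By Lemma \ref{Lsplit},
\[
\|h\|_{L^{4/3}(B_1(x))}\le c\|u\|^2_{W^{1,2}(B_4(x))}+c\int|u|^2(1+|x-y|)^{-3}dy .
\]
Sum over the lattice points $x\in B_\rho(\bar x)$, $\rho\ge R$, and integrate in time. By \eqref{boot}, the result is at most $c\rho^{2+4\delta}$. For $\tau\le1$, the $L^4$ norm of $e^{-y_2^2/8\tau}$ on $B_1^+(x)$ is at most $c\tau^{1/8}e^{-x_2}$. So, on the column $S_\rho=\{|y_1-\bar x_1|<\rho,\ y_2>0\}$, H\"older's inequality gives
\[
\int_0^t\!\!\int_{S_\rho}e^{-y_2^2/8\tau}|h|\le c\tau^{1/8}\rho^{2+4\delta},\qquad\sup_{s\le t}\int_{S_\rho}e^{-y_2^2/8\tau}|u|\le c\tau^{1/4}\rho^{\frac32+2\delta}.
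\]

We represent $\n q(s)$ by \eqref{rep}, starting from the time $\max\{0,s-\tau_0\}$, where $\tau_0=R^{-4/7}$. By \eqref{ker}, for $y\in S_{2R}$ the $L^1(B_R^+(\bar x))$ norm of $\cK(\tau,\cdot,y)$ is at most $c\tau^{-1}e^{-y_2^2/8\tau}\log(2R/\tau)$. For the other $y$ we subtract from $\cK(\tau,\cdot,y)$ its value at a fixed point of $B_R^+(\bar x)$. The same bound then holds with $(R/|y_1-\bar x_1|)^3$ in place of the logarithm. Summing over dyadic columns, we get
\[
\int_0^t\inf_{e\in\R^2}\|\n q-e\|_{L^1(B_R^+(\bar x))}\,ds\lesssim\tau_0^{1/8}R^2+\tau_0^{-3/4}R^{3/2}=2R^{2-1/14}.
\]
For small $\delta$ the left side is therefore at most $c_\delta R^{2-4\kappa}$. Since $\n q\in L^2$, its averages over $B^+_{2^lR}(\bar x)$ tend to zero. Telescoping these averages gives \eqref{qL1} for the ball $B_R(\bar x)$.

Now let $R\ge R_0$ be arbitrary. If $d\le2R$, then $B_R\subset B_{3R}(\bar x)$. If $d>2R$, we use the estimate on $B^+_{2d}(\bar x)$ and the mean value inequality. This proves \eqref{qL1}.

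\smallskip\emph{Step 2: the total flux.} For $\phi\in C_0^\infty(\R^2)$ put
\[
\cE(\phi,s)=\int\phi|u(s)|^2+2\int_0^s\!\!\int\phi|\n u|^2 .
\]
Let $\zeta=\chi_{2R}(\cdot-x_0)$. We use \eqref{LE}, and we split $\Pi$ on $B_{4R}$ by Lemma \ref{Lsplit} with exponent $\frac32$. The cubic term and $\Pi'$ contribute at most $cR^{2-\kappa}$, by \eqref{boot}. The terms with $\Delta\zeta$ and $\Pi''$ are $\lesssim R$. The term with $q$ is $\lesssim R^{2-4\kappa}$, by \eqref{qL1} and the inequality $[q]_B\le c\|\n q\|_{L^1(B)}$. Hence
\begin{equation}\label{tot}
|\cE(\zeta,s)-\cE(\zeta,0)|\lesssim R^{2-\kappa}\qquad(s\le t).
\end{equation}
In particular $E(R,t)\le c_\delta R^{2+2\delta}$, which improves the first bound in \eqref{boot}.

\smallskip\emph{Step 3: the vorticity.} Off the wall, $\vartheta=(|\omega|-(13R)^\delta)_+$ satisfies $\vartheta_t+u\cdot\n\vartheta\le\Delta\vartheta$. It vanishes initially in $B_{12R}\cap\{|x_2|>2\}$. Let $H=R^{1-\kappa}$. Testing with a cutoff function supported in $B_{12R}\cap\{|x_2|>H/2\}$, we get
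\begin{equation}\label{vort}
\sup_{s\le t}\int_{B_{6R}\cap\{|x_2|>H\}}\vartheta\le\frac cH\int_0^t\!\!\int_{B_{12R}}(1+|u|)|\omega|\lesssim R^{1+\kappa}.
\end{equation}

\smallskip\emph{Step 4: good cells.} Let $\Lambda=R^\kappa$ and $L=R^{8\kappa}$. Let $x^j$ run over $L\mathbb Z^2\cap B_{5R}$, and put $B^j_\lambda=B_{\lambda L}(x^j)$. Write $\zeta=\sum\zeta_j$, with $\zeta_j\ge0$ supported in $B_1^j$ and $|\n^k\zeta_j|\le cL^{-k}$ for $k\le2$. We call $j$ \emph{good} if
\[
|x_2^j|>2H,\qquad\int_0^t\!\!\int\frac{|u|^2+|\n u|^2}{(1+|y-x^j|/L)^3}\le\Lambda L^2,\qquad\int_0^t\!\!\int_{B_5^j}\vartheta\le\frac1L .
\]
The first condition fails for at most $cRH/L^2$ indices. The integrals in the second condition have sum $\lesssim R^2$ by \eqref{boot}, so it fails for $\lesssim R^2/(\Lambda L^2)$ indices. By \eqref{vort}, the third fails for $\lesssim LR^{1+\kappa}$ further indices. Since $26\kappa<1$, the number of indices that are not good is $\lesssim R^{2-\kappa}/L^2$.

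Let $j$ be good. By \eqref{qL1} and the mean value inequality on balls of radius $H$,
\begin{equation}\label{qgood}
\int_0^t\sup_{B^j_{12}}|\n q|\,ds\le c_\delta R^{-2\kappa}.
\end{equation}
With Lemma \ref{Lsplit} and the embedding $W^{1,2}\subset L^4$, this gives
\[
\int_0^t\big(\|u\|_{L^4(B^j_{12})}^2+[\pi_u]_{B_{12}^j}\big)ds\lesssim\Lambda L^2 .
\]
Take $\phi=\chi_{6L}(\cdot-x^j)^2$ in \eqref{LE}, and let $S^2=\sup_{s\le t}\int\phi|u|^2$. We obtain $S^2\lesssim L^2+\Lambda+S\Lambda L$. Hence, using also Ladyzhenskaya's inequality,
\begin{equation}\label{good}
\sup_{s\le t}\|u\|_{L^2(B_6^j)}+\|u\|_{L^4((0,t)\times B_6^j)}\lesssim\Lambda L .
\end{equation}

Subtracting from $u$ a radial mollification in the Biot--Savart law, one has
\begin{equation}\label{BS}
|u(x)|\le\frac c\ell\|u\|_{L^2(B_\ell(x))}+c\int_{B_\ell(x)}\frac{|\omega(y)|}{|x-y|}\,dy .
\end{equation}
We take $\ell=L^{1/2}$ and use $|\omega|\le(13R)^\delta+\vartheta$. This gives a number $a\lesssim\Lambda L^{1/2}$ such that $v=(|u|-a)_+$ has norm at most $cL^{-1/2}$ in $L^1((0,t)\times B_4^j)$. We have $|u|^3\le2a|u|^2+8v^3$ and $\|v\|_3^3\le\|v\|_1^{1/3}\|u\|_4^{8/3}$. Therefore
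\begin{equation}\label{cub}
\int_0^t\!\!\int_{B_4^j}|u|^3\lesssim\Lambda^3L^{5/2}.
\end{equation}
Now take $\phi=\zeta_j$ in \eqref{LE}, and split $\Pi$ on $B_1^j$. The cubic term and $\Pi'$ are controlled by \eqref{cub}. For $\Pi''$ and $q$ we integrate by parts, and we use \eqref{qgood}, \eqref{good} and $\int_0^t\sup_{B_1^j}|\n\Pi''|\,ds\le c\Lambda/L$. The result is
\begin{equation}\label{cell}
|\cE(\zeta_j,s)-\cE(\zeta_j,0)|\lesssim\Lambda+\Lambda^3L^{3/2}+\Lambda L^2\big(\Lambda/L+R^{-2\kappa}\big)\lesssim L^2R^{-\kappa}.
\end{equation}

\smallskip\emph{Step 5: the remaining cells.} Let $\zeta_*$ be the sum of the $\zeta_j$ with $j$ not good. By the count in Step 4, $\cE(\zeta_*,0)\lesssim R^{2-\kappa}$. Subtracting the estimates \eqref{cell} from \eqref{tot}, we get
\[
\cE(\zeta_*,s)\lesssim R^{2-\kappa}\qquad\text{for all }s\le t .
\]
Cover $B_R$ by unit balls $B$ with bounded overlap. Those on which $\zeta_*\not\equiv1$ lie in some $B_4^j$ with $j$ good, and there we use \eqref{cub}. On the others we use $\|u\|_{L^3(B)}^3\le c\|u\|_{L^2(B)}^2\|u\|_{W^{1,2}(B)}$. Thus
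\[
\int_0^t\!\!\int_{B_R}|u|^3\lesssim R^2\Lambda^3L^{1/2}+(R^{2-\kappa})^{3/2}\lesssim R^{3-\frac32\kappa}.
\]
For small $\delta$ and large $R_*$, this improves the second bound in \eqref{boot}.
\end{proof}

\subsection{Conclusion}
To prove i, it suffices to treat the regular solutions of Section \ref{exist}, for which $m$ can now be taken constant. Theorem \ref{Tw} settles the times $t\le2$, and it gives $|u(1)|+|\n u(1)|\le C$. We apply Theorem \ref{Tpoly} from time $1$, with arbitrary $x_0$ and with $R_0=R_*+(C+t)^{1/\delta}$. This proves the $L^2$ bound.

For the pointwise bound let $t\ge2$ and $r=\frac12\min\{1,x_2\}$. On $(t-r^2,t)\times B_r(x)$, the quantity
\[
\mathcal A=1+\|u\|_{L^\infty L^2}+\|\n u\|_{L^2}+\|u\|_{L^4}
\]
is at most $C(1+t)^{2/\delta}$. It is scale invariant, so we rescale to $r=1$. Let $f\ge0$ satisfy $f_t+u\cdot\n f\le\Delta f$, and let $\zeta$ be a space-time cutoff function. The energy inequality gives
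\[
\|\zeta f\|_{L^\infty L^2}^2+\|\n(\zeta f)\|_{L^2}^2\le c\|f\|_{L^2}^2+c\|u\|_{L^4}\|\zeta f\|_{L^4}\|f\|_{L^2},
\]
where the norms of $f$ are taken on the support of $\zeta$. By Ladyzhenskaya's inequality, $\|\zeta f\|_{L^\infty L^2}+\|\zeta f\|_{L^4}\le c\mathcal A\|f\|_{L^2}$. We apply this to $f=|\omega|$, and then to $f=\omega^2$ on a smaller cylinder. We find $\|\omega\|_{L^\infty L^4}\le c\mathcal A^3$. Using \eqref{BS} and scaling back, we obtain $r|u(t,x)|\le c\mathcal A^3$. This proves i, with $N=6/\delta$.

To prove ii, we use the construction of Lemma \ref{Lapp}. For large $n$ it gives $u_0^n\in\mathscr C_0$ such that $cM(1+|x|)^\delta$ bounds $|u_0^n|$ in $\Rp$ and $|\curl u_0^n|$ in $\{x_2>2\}$. Theorem \ref{Tpoly} with $x_0=0$ gives the stated energy bound, uniformly in $n$. By Lemma \ref{Lsplit} and \eqref{qL1}, $\int_0^T[\pi_{u^n}]_{B_R}dt$ is bounded for each $R$. So $u_t^n$ is bounded in $L^1(0,T;W^{-1,2}(B_R^+))$. By the Aubin--Lions--Simon lemma, a subsequence converges in $L^2((0,T)\times B_R^+)$ for all $T$ and $R$. Its limit is the required weak solution.\qed

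\end{document}
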